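\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmX}{Theorem}
\newtheorem{corX}[thmX]{Corollary}
\renewcommand{\thethmX}{\Alph{thmX}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
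\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CH}{\mathrm{A}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}
\newcommand{\vb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Optimal denominators in the stacky concentration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Aranha, Khan, Latyntsev, Park and Ravi, a condition on stabilizers ensures that the Chow groups of an algebraic stack agree with those of a closed substack once certain Chern classes of line bundles are inverted. We determine the denominators that are needed. A polynomial in these classes suffices if it vanishes at every cocharacter to order greater than the Krull dimension of the corresponding fixed locus in the open complement. None of these inequalities can be relaxed. The result holds for higher Artin stacks, which need not be quasi-compact or have affine stabilizers.
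\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Main results}

Let $k$ be a field. For an Artin stack $\sX$ over $k$, write $\CH_*(\sX)$ for the rational cycle groups of \cite{KhanVirtual}. Throughout, $i:\sZ\hookrightarrow\sX$ is a closed immersion with open complement $\sU$. Aranha, Khan, Latyntsev, Park and Ravi extended torus localization in equivariant intersection theory as follows \cite[Thm.~A]{AKLPR}.

\begin{thm}\label{thm:old}
Suppose that $\sX$ is $1$-Artin, of finite type over $k$, with affine stabilizers. Let $\Sigma$ be a set of line bundles on $\sX$. If the stabilizer of each geometric point of $\sU$ acts trivially on the fibre of some member of $\Sigma$, then $i_*:\CH_*(\sZ)\to\CH_*(\sX)$ becomes invertible after inverting the classes $c_1(\cL)$, $\cL\in\Sigma$.
\end{thm}

This statement does not say which denominators occur in the inverse of $i_*$. Its proof, by noetherian induction, gives no bound on them in terms of invariants of $\sU$. We prove such a bound and show that it is optimal.

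Fix line bundles $\cL_1,\dots,\cL_r$ on $\sX$, or equivalently a morphism $\sX\to BT$ with $T=\Gm^r$. For $f\in\Q[t_1,\dots,t_r]$ homogeneous of degree $m$, put $f(\cL)=f(c_1(\cL_1),\dots,c_1(\cL_r))$. We call $f$ a \emph{denominator} for $i$ if there is a homomorphism $\rho:\CH_*(\sX)\to\CH_{*-m}(\sZ)$ with
\[
  i_*\circ\rho=f(\cL)\cap(-),\qquad \rho\circ i_*=f(\cL)\cap(-).
\]
Then $f$ annihilates the kernel and cokernel of $i_*$, and the inverse of $i_*$ after localization is $\rho/f$.

The stabilizer of a point $x$ of $\sX$ maps to $T$. Let $\ft_x\subseteq\Q^r$ be the space of rational cocharacters of its image (see \S\ref{ssec:stab}). The \emph{fixed locus} of $\xi\in\Q^r$ in $\sU$ is the set
\[
  \sU^\xi=\{x\in|\sU| : \xi\in\ft_x\}.
\]
Let $\dim\sU^\xi$ be its Krull dimension: the supremum of the lengths of chains of specializations in it, or $-1$ if it is empty. Let $\ord_\xi f$ be the order of vanishing of $f$ at $\xi$. Our main result is proved in \S\ref{ssec:effective}.

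\begin{thmX}[Effective concentration]\label{thm:A}
Let $\sX$ be an Artin $n$-stack, for any $n$, locally of finite type over $k$ with quasi-compact diagonal. Let $f\in\Q[t_1,\dots,t_r]$ be homogeneous, and assume that
\begin{equation}\label{eq:star}
  \ord_\xi f>\dim\sU^\xi\qquad\text{for every }\xi\in\Q^r.
\end{equation}
Then $f(\cL)$ vanishes in the rational motivic cohomology of $\sU$, and $f$ is a denominator for $i$.
\end{thmX}

No weaker condition in terms of the numbers $\dim\sU^\xi$ is sufficient (see Sect.~\ref{sec:opt}).

\begin{thmX}[Optimality]\label{thm:B}
Let $(\sX,\sZ,\cL_1,\dots,\cL_r)$ be as in Theorem~\ref{thm:A}, and let $f$ be a nonzero homogeneous polynomial.
\begin{enumerate}
\item[(i)] If \eqref{eq:star} fails for some $\xi$, then there are data $(\sX',\sZ',\cL'_1,\dots,\cL'_r)$ with $\dim(\sU')^\zeta=\dim\sU^\zeta$ for all $\zeta$, such that $f$ does not annihilate the cokernel of $i'_*$. If one only requires $\dim(\sU')^\zeta\le\dim\sU^\zeta$, one can take $\sX'=[X'/T]$ with $X'$ a smooth connected variety.
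\item[(ii)] Suppose that $k$ is perfect and that $\sX$ is $1$-Artin of finite type with separated diagonal. If $f$ annihilates the cokernel of $i_*$, then $f^{\dim|\sU|+1}$ satisfies \eqref{eq:star}.
\end{enumerate}
\end{thmX}

Thus \eqref{eq:star} describes exactly the denominators common to all stacks with a given function $\xi\mapsto\dim\sU^\xi$. An individual stack may have further denominators. In the situation of (ii), they all lie in the radical of the ideal defined by \eqref{eq:star}.

\subsection{Examples, variants, and generalizations}

\subsubsection{Torus actions}

For torus actions on schemes, concentration is due to Edidin and Graham \cite{EG}. See also Brion \cite{BrionChow}, and Kresch \cite{Kresch} for Deligne--Mumford stacks. On a smooth variety the denominators can be read off from the normal bundle of the fixed locus. Theorem~\ref{thm:A} provides denominators for arbitrary singularities (see Sect.~\ref{sec:torus}).

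\begin{corX}[Effective torus concentration]\label{cor:C}
Let $T$ act on a scheme $X$ of finite type over $k$, and put $U=X\smallsetminus X^T$. Write $U^\xi$ for the locus in $U$ fixed by the subtorus spanned by $\xi$.
\begin{enumerate}
\item[(i)] A homogeneous $f$ with $\ord_\xi f\ge\dim U^\xi$ for all $\xi\in\Q^r$ is a denominator for $\CH^T_*(X^T)\to\CH^T_*(X)$.
\item[(ii)] If $X$ is proper, one can take
\[
  f=\prod_H\chi_H^{\,\dim U^H}.
\]
Here $H$ runs over the subtori of codimension one with $U^H\ne\varnothing$, and $\chi_H$ is a character with kernel $H$.
\end{enumerate}
\end{corX}

For a representation $X$ without zero weights, the condition in (i) says that $f$ is divisible by the Euler class of $X$. In this case it gives the exact annihilator of the cokernel.

\subsubsection{Integral coefficients}

The hypothesis of Theorem~\ref{thm:old} singles out one line bundle at each point. In that setting there is a sharp bound for any oriented sheaf theory as in \S\ref{ssec:sheaves}, for instance with integral or finite coefficients (see \S\ref{ssec:integral}).

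\begin{thmX}[Integral denominators]\label{thm:D}
Let $\sX$ be as in Theorem~\ref{thm:A}. Suppose that $|\sU|=S_1\cup\dots\cup S_r$, where $d_a=\dim S_a$ is finite and the stabilizer of every point of $S_a$ acts trivially on the fibre of $\cL_a$. Then, in any oriented sheaf theory,
\[
  t_1^{d_1+1}\cdots t_r^{d_r+1}
\]
is a denominator for $i$. For any $d_1,\dots,d_r\ge0$ there is a smooth irreducible example in which this monomial generates the annihilator of the cokernel on integral Chow groups.
\end{thmX}

We do not determine the optimal integral denominators among general polynomials. The direct integral analogue of our rational bound is false (Example~\ref{ex:124}).

\subsubsection{Higher stacks and non-affine stabilizers}

Forgetting the exponents gives Theorem~\ref{thm:old} without its restrictions on $\sX$.

\begin{corX}\label{cor:E}
Let $\sX$ be as in Theorem~\ref{thm:A}. Let $\Sigma$ be a set of line bundles such that the stabilizer of each point of $\sU$ acts trivially on the fibre of some member of $\Sigma$. Assume that $\sU$ is quasi-compact, or that $\Sigma$ and $\dim|\sU|$ are finite. Then, in any oriented sheaf theory,
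\[
  i_*:\CH_*(\sZ)[\Sigma^{-1}]\to\CH_*(\sX)[\Sigma^{-1}]
\]
is invertible.
\end{corX}

For a torus action on a $1$-Artin stack with no fixed points outside the closed substack, the affine stabilizer hypothesis was already removed in \cite[Thm.~B]{AKLPR}.

\subsubsection{Stacks that are not quasi-compact}

It is shown in \cite{AKLPR} that concentration can fail for such stacks, and a modified localization is introduced there to repair it. Those counterexamples have infinite Krull dimension. Corollary~\ref{cor:E} uses the ordinary localization, so for finite $\Sigma$ infinite dimension is the only source of failure.

\subsubsection{Sheaf coefficients}

Khan and Ravi \cite[Thm.~B]{KR} extended Theorem~\ref{thm:old} to categories of sheaves with general coefficients, for the same class of stacks. Haution \cite{Haution} proved a concentration theorem in equivariant motivic homotopy theory. Our denominators also work for sheaves: for every $\cF$, the maps $i_*i^!\cF\to\cF$ and $\cF\to i_*i^*\cF$ have natural inverses up to multiplication by the same polynomial (Lemma~\ref{lem:denom}). In particular the bounds apply to higher Chow groups and to motivic cohomology.

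\subsubsection{Compact transformation groups}

In topology, the primary decomposition of annihilator ideals in equivariant cohomology was studied by Chang and Skjelbred \cite{CS} and by Allday \cite{Allday}. Bounding an exponent of nilpotence by the dimension of the orbit space goes back to Quillen \cite{Quillen}. The analogue of his bound is the following special case of Theorem~\ref{thm:A}: if $g$ vanishes on $\ft_x$ for all $x\in|\sU|$, then $g^{\dim|\sU|+1}$ is a denominator. For the origin in $[\bA^r/T]$ this special case gives $(t_1\cdots t_r)^r$, whereas \eqref{eq:star} gives $t_1\cdots t_r$.

\subsection{Proof}

A line bundle on which a generic stabilizer acts trivially is generically trivial. This lets us stratify $\sU$ so that, on the stratum with generic point $x$, all linear forms vanishing on $\ft_x$ have zero Chern class. No presentation as a quotient stack is needed.

Multiplying annihilators of strata along localization triangles is not enough to reach \eqref{eq:star}. Suppose that $r=2$ and that $\sU$ has one open point, with $\ft_x=0$, and $s\ge2$ closed points, whose spaces $\ft_x$ are distinct lines $\{\ell_a=0\}$. The localization triangle gives the ideal $(t_1,t_2)\cdot\ell_1\cdots\ell_s$, while Theorem~\ref{thm:A} asserts that $\ell_1\cdots\ell_s$ already vanishes.

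We instead express the cohomology of $\sU$ as a homotopy limit indexed by \emph{chains} of strata. It receives a map from a limit of Koszul complexes. Inside each Koszul complex we define a subcomplex containing $f$, in which the required orders of vanishing drop by one with each homological degree. By \eqref{eq:star}, the subcomplex attached to a chain of length $n$ has no homology in degrees $\le n$. That chain contributes to $\pi_0$ of the limit only through degree $n$, so $f$ vanishes in the limit.

\subsection{Contents of the paper}

Sect.~\ref{sec:prelim} constructs the stratifications. Sect.~\ref{sec:sheaves} recalls the sheaf formalism and proves the descent statement. Theorems~\ref{thm:A} and~\ref{thm:D} and Corollary~\ref{cor:E} are proved in Sect.~\ref{sec:conc}, Theorem~\ref{thm:B} in Sect.~\ref{sec:opt}, and Corollary~\ref{cor:C} in Sect.~\ref{sec:torus}.

\section{Preliminaries on stacks}\label{sec:prelim}

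\subsection{Stacks and points}

A \emph{stack} will mean an Artin $n$-stack, for some $n$, which is locally of finite type over $k$ and has quasi-compact diagonal. Its set of points $|\sX|$ is a locally noetherian topological space, and smooth morphisms are open. Locally closed subsets are regarded as reduced substacks.

For $S\subseteq|\sX|$, we let $\dim S$ be the supremum of the integers $n$ for which there are $x_0,\dots,x_n\in S$ with
\[
  \overline{\{x_0\}}\subsetneq\dots\subsetneq\overline{\{x_n\}},
\]
and we set $\dim\varnothing=-1$. If $\sX$ is quasi-compact, then $\dim|\sX|$ is finite. Indeed, in a smooth atlas of finite type, the preimage of each term of such a chain is nowhere dense in the preimage of the next.

\subsection{Stabilizers}\label{ssec:stab}

The stabilizer $\uAut_\sX(x)$ of a field-valued point $x$ is the fibre over $x$ of the inertia stack $I_\sX\to\sX$. A line bundle $\cL$, viewed as a morphism $\sX\to B\Gm$, induces a character $\chi_\cL:I_\sX\to\Gm$. It records the action of automorphisms on the fibres of $\cL$.

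\begin{defn}
The line bundle $\cL$ is \emph{neutral} at $x$ if $\chi_\cL=1$ on $\uAut_\sX(x)$.
\end{defn}

This is the same as triviality of $\cL$ on $B\uAut_\sX(x)$. It depends only on the class of $x$ in $|\sX|$, and can be tested on any locally closed substack containing $x$.

Given $\cL_1,\dots,\cL_r$, let $M_x$ be the group of linear forms $\sum n_at_a$, $n_a\in\Z$, such that $\bigotimes\cL_a^{\otimes n_a}$ is neutral at $x$. We define
\[
  \ft_x=\{\xi\in\Q^r:\ell(\xi)=0\text{ for all }\ell\in M_x\}.
\]

\subsection{Generic triviality}

The next statement is a form of the fact that an Artin stack is generically a gerbe, which for higher stacks is due to To\"en \cite{Toen}. We give a direct proof.

\begin{prop}\label{prop:generic}
Let $\sY$ be a reduced irreducible stack. There is a dense point $y\in|\sY|$ such that every line bundle on $\sY$ which is neutral at $y$ is trivial on a nonempty open substack.
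\end{prop}

\begin{proof}
Choose a smooth morphism $u:U\to\sY$ with $U$ integral and affine. Let $y$ be the image of the generic point. It is dense, since $u$ is open and $\sY$ is irreducible. Let $\cL$ be neutral at $y$. We are free to shrink $U$ and to replace $\sY$ by the image of $U$.

As the diagonal is quasi-compact, $G=I_\sY\times_\sY U$ has a smooth cover by an affine scheme of finite type over $U$. The function $\chi_\cL-1$ vanishes on its generic fibre. After shrinking $U$ we may thus assume that $\chi_\cL=1$ on $G$ and, by generic flatness, that $G\to U$ is flat.

Choose a smooth surjection $W\to U\times_\sY U$ with $W$ affine, and put $W'=W\times_{U\times U}W$. The first projection factors as
\[
  W'\longrightarrow W\times_{U\times U}(U\times_\sY U)\simeq W\times_UG\longrightarrow W.
\]
Here the first arrow is smooth, and the isomorphism is $(\alpha,\beta)\mapsto(\alpha,\alpha^{-1}\beta)$. Hence $W'\rightrightarrows W$ is an fppf equivalence relation. By Artin's theorem \cite[Tag~04S6]{Stacks}, its quotient $Q$ is an algebraic space.

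As an fppf subsheaf of $U\times U$, the space $Q$ consists of the pairs of points whose images in $\sY$ are locally isomorphic. It is therefore an equivalence relation on $U$. The projections $Q\to U$ are flat and locally of finite presentation, because $W\to Q$ is an fppf cover and the two maps $W\to U$ are smooth. So $S=U/Q$ is also an algebraic space. It is quasi-separated since $Q$ is quasi-compact, and hence contains a nonempty open subscheme \cite[Tag~06NH]{Stacks}.

Let $\varphi:\mathrm{pr}_1^*u^*\cL\to\mathrm{pr}_2^*u^*\cL$ be the canonical isomorphism on $U\times_\sY U$. Its two pullbacks to $W'$ differ by $\chi_\cL(\alpha^{-1}\beta)=1$, so it descends to $Q$. There it satisfies the cocycle condition, as one checks after lifting points of $Q$ fppf-locally to $U\times_\sY U$. Thus $u^*\cL$ descends to a line bundle on $S$, which is trivial on some nonempty open. After shrinking $U$ to the preimage of that open, we obtain a nowhere vanishing section of $u^*\cL$ compatible with $\varphi$. Sections of $\cL$ form a sheaf of sets, so it descends to $\sY$.
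\end{proof}

For each irreducible closed subset $Y$ of a stack, we fix a point $y_Y$ as in Proposition~\ref{prop:generic}.

\begin{rem}\label{rem:closed}
Suppose that $\sY$ is $1$-Artin with separated diagonal. Then there is a $\bar k$-point $x$ such that every line bundle neutral at $x$ is neutral at $y$. To see this, spread out the largest diagonalizable quotient of the generic fibre of $G$. After shrinking $U$ we get a faithfully flat homomorphism $G\to D\times U$ with $D$ diagonalizable. For any $\cL$, the character $\chi_\cL$ agrees generically with a character of $D$, and hence everywhere by flatness. If it is trivial on one fibre, that character of $D$ is trivial. So any $\bar k$-point of $U$ will do.
\end{rem}

\subsection{Stratifications}

\begin{defn}
Let $P$ be a partially ordered set whose chains have bounded length. A \emph{stratification} of a stack $\sU$ by $P$ is a locally finite partition of $|\sU|$ into locally closed substacks $\iota_p:\sU_p\to\sU$, $p\in P$, such that the closure of $\sU_p$ meets $\sU_{p'}$ only if $p'\le p$.
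\end{defn}

The union of the strata indexed by an upward closed subset of $P$ is then open.

\begin{prop}\label{prop:strat}
Let $\sU$ be a stack with $d=\dim|\sU|$ finite. Suppose given a nonempty open subset $Y^\circ$ of each irreducible closed subset $Y\subseteq|\sU|$. Then $\sU$ has a stratification by a set $P$ of irreducible closed subsets, ordered by inclusion, in which $\sU_Y$ is a nonempty open subset of $Y^\circ$ for each $Y\in P$.
\end{prop}

\begin{proof}
Let $P_{-1}=\varnothing$, and let $P_0$ be the set of irreducible components of $|\sU|$. Form $P_{n+1}$ by adding to $P_n$ the irreducible components of $Y\smallsetminus Y^\circ$ and of $Y\cap Y'$, for all $Y,Y'\in P_n$. Each $P_n$ is locally finite. A member of $P_{n+1}\smallsetminus P_n$ is properly contained in a member of $P_n\smallsetminus P_{n-1}$. Since irreducible closed subsets have dense points, it follows that $P_{d+1}=P_d$. Put $P=P_d$.

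The members of $P$ containing a given point $x$ form a finite nonempty set, in which any two elements have a lower bound. So there is a smallest one, $Y$, and minimality forces $x\in Y^\circ$. The sets
\[
  \sU_Y=Y\smallsetminus\bigcup_{Y'\in P,\ Y'\subsetneq Y}Y'
\]
therefore partition $|\sU|$, with $\sU_Y\subseteq Y^\circ$. Each $\sU_Y$ is open in $Y$ and contains $y_Y$. Its closure $Y$ is the union of the $\sU_{Y'}$ with $Y'\subseteq Y$.
\end{proof}

\begin{constr}\label{constr:adapted}
Let $\cL_1,\dots,\cL_r$ be line bundles on a stack $\sU$ with $\dim|\sU|$ finite. For $Y$ irreducible and closed, the group $M_{y_Y}$ is finitely generated. By Proposition~\ref{prop:generic}, all the line bundles corresponding to its elements are trivial on a single nonempty open $Y^\circ\subseteq Y$. We call the stratification given by Proposition~\ref{prop:strat} \emph{adapted} to $\cL_1,\dots,\cL_r$.
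\end{constr}

\section{Intersection theory on stacks}\label{sec:sheaves}

\subsection{Sheaves and cycle groups}\label{ssec:sheaves}

By default, $\D(\sX)$ is the $\infty$-category of rational motivic sheaves on $\sX$, with the six operations of \cite[App.~A]{KhanVirtual} and \cite{KhanLisse}. Write $\un$ for the unit, $\vb{m}=(m)[2m]$, and $\omega_\sX$ for the $!$-pullback of $\un$ from $\Spec(k)$. Cohomology and cycle groups are
\[
  \CH^m(\sX)=\pi_0R\Gamma(\sX,\un\vb{m}),\qquad
  \CH_n(\sX)=\pi_0R\Gamma(\sX,\omega_\sX\vb{-n}).
\]
The map $i_*$ is induced by the counit $i_*i^!\omega_\sX\to\omega_\sX$. We use the following standard properties.
\begin{enumerate}
\item[(a)] $\D(\sX)$ is stable and presentably symmetric monoidal. Inverse images are symmetric monoidal and have right adjoints.
\item[(b)] Restriction to an open substack preserves limits and commutes with direct images. The restrictions to an open cover are jointly conservative.
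\item[(c)] For complementary closed and open immersions $i$ and $j$, the functors $i_*$ and $j_*$ are fully faithful, $i_*$ satisfies the projection formula, and there is an exact triangle $j_!j^*\to\mathrm{id}\to i_*i^*$.
\item[(d)] The classes $c_1(\cL)\in\CH^1(\sX)$ commute with inverse image, and $c_1(\cO)=0$.
\end{enumerate}

By an \emph{oriented sheaf theory} we mean any six functor formalism with Tate twists and these properties, defined on the stacks in question. Examples are Betti sheaves of abelian groups if $k=\mathbf{C}$, \'etale sheaves of $\Z/n$-modules for $n$ invertible in $k$, and integral motivic sheaves or $\mathrm{MGL}$-modules on Nis-Artin stacks; see \cite{KhanLisse} and \cite[\S1.1]{KR}. This section and \S\ref{ssec:integral} are valid in any such theory.

For a stratification of $\sU$, the functors $\iota_p^*$ are jointly conservative. Indeed, by (b) we may assume that there are finitely many strata. A minimal one is then closed, and we conclude by (c) and induction.

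\subsection{Denominators}

A class $c\in\CH^m(\sX)$ acts on every $\cF\in\D(\sX)$ by a natural map $c:\cF\to\cF\vb{m}$. Write $\varepsilon:i_*i^!\cF\to\cF$ and $\eta:\cF\to i_*i^*\cF$ for the counit and unit.

\begin{lem}\label{lem:denom}
If $c$ restricts to zero in $\CH^m(\sU)$, there is a natural map $\psi:i_*i^*\cF\to i_*i^!\cF\vb{m}$ such that each of $\varepsilon\psi\eta$, $\psi\eta\varepsilon$ and $\eta\varepsilon\psi$ is homotopic to $c$. In particular, if $f(\cL)$ vanishes on $\sU$, then $f$ is a denominator for $i$.
\end{lem}

\begin{proof}
The composite $j_!\un\to\un\xrightarrow{c}\un\vb{m}$ is null by adjunction, so $c$ factors through $\un\to i_*\un$. Tensoring with $\cF$, we factor $c$ as $\eta$ followed by a map $i_*i^*\cF\to\cF\vb{m}$. By adjunction the latter has the form $\varepsilon\psi$. Thus $\varepsilon\psi\eta\simeq c$.

Next, $\varepsilon(\psi\eta\varepsilon)\simeq c\varepsilon\simeq\varepsilon c$. Composition with $\varepsilon$ is bijective on homotopy classes of maps out of an object in the image of $i_*$, so $\psi\eta\varepsilon\simeq c$. The third identity is dual. For the last assertion, take $\cF=\omega_\sX$ and let $\rho$ be induced by $\psi\eta$.
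\end{proof}

\subsection{Descent along a stratification}

Let $\sU$ be stratified by $P$. Let $\Delta(P)$ be the set of nonempty chains in $P$, ordered by inclusion. Each $\cB_p=\iota_{p,*}\un$ is a commutative algebra in $\D(\sU)$. The coproducts
\[
  \cB_\sigma=\bigotimes_{p\in\sigma}\cB_p
\]
form a covariant diagram of commutative algebras on $\Delta(P)$.

\begin{prop}\label{prop:descent}
For every $\cF\in\D(\sU)$, the canonical map
\[
  \cF\to\varprojlim_{\sigma\in\Delta(P)}\cF\otimes\cB_\sigma
\]
is invertible.
\end{prop}

\begin{proof}
Suppose that a diagram on $\Delta(P)$ vanishes at all chains not contained in a subset $P'\subseteq P$. It is then right Kan extended from $\Delta(P')$, so its limit can be computed on $\Delta(P')$.

By (b) we may assume that $\sU$ is quasi-compact. Only finitely many $\cB_p$ are then nonzero, so we may assume that $P$ is finite. The limit is now finite, and it suffices to prove the claim after applying $\iota_o^*$ termwise, for each $o\in P$.

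If $p\not\ge o$, then $\sU_o$ is disjoint from the closure of $\sU_p$, so $\iota_o^*\cB_p=0$. We may thus compute the limit over the chains in $\{p:p\ge o\}$. For such a chain $\sigma$, the set $\sigma\cup\{o\}$ is again a chain. Since $\iota_o^*\cB_o\simeq\un$, the map $\iota_o^*\cB_\sigma\to\iota_o^*\cB_{\sigma\cup\{o\}}$ is invertible. Hence the diagram is right Kan extended from the chains containing $o$. Among these $\{o\}$ is initial, so the limit is $\iota_o^*(\cF\otimes\cB_o)\simeq\iota_o^*\cF$.
\end{proof}

\section{Concentration}\label{sec:conc}

\subsection{The master theorem}

Let $V$ be a finite-dimensional $\Q$-vector space and $R=\Sym V$ the ring of polynomial functions on $V^\vee$. Let $\fm_\xi\subseteq R$ be the maximal ideal of $\xi\in V^\vee$, so that $\ord_\xi g\ge n$ means $g\in\fm_\xi^n$. We put $\fm_\xi^n=R$ for $n\le0$.

Let $P$ be a partially ordered set whose chains have bounded length, and suppose given a subspace $K_p\subseteq V$ for each $p\in P$. For a chain $\sigma$, with $|\sigma|$ elements, put
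\[
  K_\sigma=\sum_{p\in\sigma}K_p,\qquad \ft_\sigma=K_\sigma^\perp\subseteq V^\vee.
\]
We consider the following condition on $f\in R$:
\begin{enumerate}
\item[(O)] For every $\sigma\in\Delta(P)$ and every $\xi\in\ft_\sigma$, we have $\ord_\xi f\ge|\sigma|$.
\end{enumerate}

\begin{thm}\label{thm:master}
Let $\sU$ be a stack stratified by $P$. Let $c:V\to\CH^1(\sU)$ be a linear map such that $c(K_p)$ restricts to zero on $\sU_p$ for every $p$. If $f\in\Sym^mV$ satisfies \textup{(O)}, then its image $c(f)\in\CH^m(\sU)$ is zero.
\end{thm}

\begin{rem}\label{rem:CH}
Condition (O) says that $f\in(K_\sigma R)^{|\sigma|}$ for all chains $\sigma$. Conca and Herzog \cite{CH} showed that a product of ideals generated by linear forms is an intersection of powers of this kind. So (O) is equivalent to $f\in\bigcap_\sigma\prod_{p\in\sigma}(K_pR)$. Their formula suggested the condition, but we will not use it.
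\end{rem}

\subsection{Koszul complexes}

For $\sigma\in\Delta(P)$, put $W_\sigma=\bigoplus_{p\in\sigma}K_p$, and let
\[
  \Kos_\sigma=R\otimes\textstyle\bigwedge^\bullet W_\sigma
\]
be the Koszul complex of the sum map $W_\sigma\to V\subseteq R$. Here $\bigwedge^q$ is in homological degree $q$, and we write $\partial$ for the differential. These complexes form a covariant diagram of commutative dg $R$-algebras on $\Delta(P)$.

\begin{prop}\label{prop:koszul}
If $f\in R$ satisfies \textup{(O)}, then its image in $\pi_0$ of the homotopy limit $\varprojlim_\sigma\Kos_\sigma$ is zero.
\end{prop}

\begin{proof}
We may assume $f\ne0$. For $q\ge0$ define
\[
  J_{\sigma,q}=\bigcap_{\xi\in\ft_\sigma}\fm_\xi^{\,\ord_\xi(f)-q},\qquad
  F_\sigma=\bigoplus_qJ_{\sigma,q}\otimes{\textstyle\bigwedge^q}W_\sigma\subseteq\Kos_\sigma.
\]
Elements of $K_\sigma$ vanish on $\ft_\sigma$, so $K_\sigma J_{\sigma,q}\subseteq J_{\sigma,q-1}$ and $F_\sigma$ is a subcomplex. If $\sigma\subseteq\tau$, then $\ft_\tau\subseteq\ft_\sigma$ and $J_{\sigma,q}\subseteq J_{\tau,q}$. So the $F_\sigma$ form a subdiagram. Since $f\in J_{\sigma,0}$ for all $\sigma$, the class of $f$ lifts to $\pi_0\varprojlim_\sigma F_\sigma$. We show that this group is zero.

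The set $\Delta(P)$ is the poset of faces of a finite-dimensional simplicial complex. A homotopy limit over it is computed by simplicial cochains: the skeleta give a finite filtration of $\varprojlim_\sigma F_\sigma$ with graded pieces $\prod_{|\sigma|=n+1}F_\sigma[-n]$. It is therefore enough to prove that
\begin{equation}\label{eq:conn}
  \mathrm{H}_q(F_\sigma)=0\qquad\text{for }q<|\sigma|.
\end{equation}

Fix $\sigma$. Choose a basis $u_1,\dots,u_s$ of $K_\sigma$, and complete it to a basis of $V$ by $w_1,\dots,w_b$. Lift each $u_a$ to $e_a\in W_\sigma$. Then $W_\sigma$ is the direct sum of the span of the $e_a$ and of $N=\ker(W_\sigma\to V)$. Grade $\Kos_\sigma$ by a \emph{weight}, giving the $u_a$ and $e_a$ weight $1$, and the $w_l$ and $N$ weight $0$. The differential preserves weight. For $\xi\in\ft_\sigma$, the ideal
\[
  \fm_\xi=(u_1,\dots,u_s,\ w_1-w_1(\xi),\dots,w_b-w_b(\xi))
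\]
is homogeneous for this grading. Hence so is each $J_{\sigma,q}$, and $F_\sigma$ is the direct sum of its weight components.

Consider the de Rham operator $h=\sum_ae_a\wedge\frac{\partial}{\partial u_a}$. It preserves weight and raises $q$ by one. A derivative lowers each order of vanishing by at most one, so $h$ preserves $F_\sigma$. By Cartan's formula, $\partial h+h\partial$ is multiplication by the weight. The components of $F_\sigma$ of positive weight are thus acyclic.

In degree $q$, the component of weight zero is
\[
  \bigl(J_{\sigma,q}\cap\Q[w_1,\dots,w_b]\bigr)\otimes\textstyle\bigwedge^qN.
\]
If $q<|\sigma|$, then by (O) every element of $J_{\sigma,q}$ vanishes at every point of $\ft_\sigma$. The $w_l$ are coordinates on $\ft_\sigma$, so this component is zero. This proves \eqref{eq:conn}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}

Let $\Pi=\bigoplus_{n\in\Z}\un\vb{n}\in\D(\sU)$ be the periodization of the unit. It is a commutative algebra whose multiplication induces the cup product; see \cite[Cor.~14.2.17]{CD} and \cite[\S2.1]{AKLPR}. Consider the $\mathcal{E}_\infty$-algebras over $\Q$
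\[
  C=R\Gamma(\sU,\Pi),\qquad C_\sigma=R\Gamma(\sU,\Pi\otimes\cB_\sigma).
\]
By Proposition~\ref{prop:descent} we have $C\simeq\varprojlim_\sigma C_\sigma$.

Over $\Q$, the ring $R$ is the free $\mathcal{E}_\infty$-algebra on $V$. So $V\to\CH^1(\sU)\to\pi_0C$ lifts to a map $R\to C$, and the $C_\sigma$ become a diagram of $R$-algebras. For $p\in P$, the map $K_p\to\pi_0C_{\{p\}}$ factors through
\[
  \pi_0R\Gamma(\sU,\cB_p\vb{1})=\CH^1(\sU_p),
\]
where it vanishes by hypothesis. By freeness, $\Sym K_p\to C_{\{p\}}$ is then homotopic to the map through the augmentation $\Sym K_p\to\Q$. A choice of homotopy gives a map of $R$-algebras
\[
  \Kos_{\{p\}}\simeq R\otimes^{\mathbf{L}}_{\Sym K_p}\Q\longrightarrow C_{\{p\}}.
\]

Now $\Kos_\sigma$ is the derived tensor product over $R$ of the $\Kos_{\{p\}}$, $p\in\sigma$, that is, their coproduct as $\mathcal{E}_\infty$-algebras over $R$. In other words, the diagram $\Kos$ is left Kan extended from the discrete set of one-element chains. The maps just chosen therefore extend to a map of diagrams $\Kos_\sigma\to C_\sigma$, with no compatibility to check. We obtain a factorization
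\[
  R\longrightarrow\varprojlim_\sigma\Kos_\sigma\longrightarrow\varprojlim_\sigma C_\sigma\simeq C.
\]
By Proposition~\ref{prop:koszul}, $f$ maps to zero in $\pi_0C$. Since $\un\vb{m}$ is a direct summand of $\Pi$, the map $\CH^m(\sU)\to\pi_0C$ is injective. Hence $c(f)=0$. \qed

\subsection{Effective concentration}\label{ssec:effective}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $f\ne0$. Since $\sU^0=|\sU|$, condition \eqref{eq:star} at $\xi=0$ shows that $\dim|\sU|$ is finite. Choose an adapted stratification $P$ (Construction~\ref{constr:adapted}). Let $V$ be the span of $t_1,\dots,t_r$, let $c(t_a)=c_1(\cL_a)$, and put $K_Y=M_{y_Y}\otimes\Q$ for $Y\in P$. The first Chern class in motivic cohomology is additive, so $c(K_Y)$ vanishes on $\sU_Y$.

Let $\sigma$ be a chain $Y_0\subsetneq\dots\subsetneq Y_n$ and let $\xi\in\ft_\sigma$. Then the points $y_{Y_0},\dots,y_{Y_n}$ all lie in $\sU^\xi$. Hence $\dim\sU^\xi\ge n$, and \eqref{eq:star} gives $\ord_\xi f\ge n+1$. This is condition (O). By Theorem~\ref{thm:master}, $f(\cL)$ vanishes on $\sU$. By Lemma~\ref{lem:denom}, $f$ is a denominator.
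\end{proof}

\subsection{Integral coefficients}\label{ssec:integral}

In this subsection $\D$ is any oriented sheaf theory. We use a version of the cup-length argument of Lusternik and Schnirelmann.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A chain in $|\sU|$ has at most $\sum_a(d_a+1)$ points, so we can choose an adapted stratification $P$. For $Y\in P$, choose an index $a(Y)$ with $y_Y\in S_{a(Y)}$. Let $l(Y)$ be the largest $l$ for which there is a chain $Y_0\subsetneq\dots\subsetneq Y_l=Y$ in $P$ whose members all have the same index. The fibres of $Y\mapsto(a(Y),l(Y))$ partition $P$ into subsets $P_{a,l}$, with $0\le l\le d_a$. No two members of $P_{a,l}$ are comparable.

Consider the open union of the strata lying above some member of $P_{a,l}$. In it, the strata $\sU_Y$ with $Y\in P_{a,l}$ are closed, disjoint and locally finite. So
\[
  \iota_{a,l}:\coprod_{Y\in P_{a,l}}\sU_Y\to\sU
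\]
is an immersion, and $\cL_a$ is trivial on its source. Let $\cN_{a,l}$ be the fibre of $\un\to\iota_{a,l,*}\un$. Then $c_1(\cL_a):\un\to\un\vb{1}$ factors through $\cN_{a,l}\vb{1}$. Hence $\prod_ac_1(\cL_a)^{d_a+1}$ factors through a twist of $\bigotimes_{a,l}\cN_{a,l}$. Since $\iota_{a,l}^*\cN_{a,l}=0$, this tensor product vanishes on every stratum, so it is zero. Lemma~\ref{lem:denom} now gives the first assertion. The second is Example~\ref{ex:chain}.
\end{proof}

\begin{exam}\label{ex:chain}
Let $T$ act diagonally on $\bA^n$ with weights $\chi_1,\dots,\chi_n$. Let $N\subseteq\mathrm{GL}_n$ be the group of upper unitriangular matrices. Take $\sX=[\bA^n/N\rtimes T]$, with $\sZ$ given by the origin. The orbit of a nonzero vector is determined by the position $b$ of its last nonzero coordinate. So $|\sU|$ is a chain of $n$ points $x_b$, and $M_{x_b}=\Z\chi_b$. On integral Chow groups, homotopy invariance identifies $i_*$ with multiplication by the Euler class $\chi_1\cdots\chi_n$ on $\Z[t_1,\dots,t_r]$.

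Take the weight $t_a$ with multiplicity $d_a+1$, and let $S_a=\{x_b:\chi_b=t_a\}$. Then $\dim S_a=d_a$, and the cokernel is $\Z[t_1,\dots,t_r]/(\prod_at_a^{d_a+1})$.
\end{exam}

\begin{exam}\label{ex:124}
In Example~\ref{ex:chain}, take $r=1$ and the weights $t,2t,4t$. For every chain $\sigma$, the polynomial $4t^3$ lies in the $|\sigma|$-th power of the ideal of $\Z[t]$ generated by the $M_x$, $x\in\sigma$. This is the integral form of (O), by Remark~\ref{rem:CH}. But $4t^3$ does not annihilate the cokernel $\Z[t]/(8t^3)$.
\end{exam}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Suppose first that $\Sigma=\{\cL_1,\dots,\cL_r\}$ and that $\dim|\sU|$ is finite. Apply Theorem~\ref{thm:D} with $S_a$ the set of points where $\cL_a$ is neutral. The kernel and cokernel of $i_*$ are killed by a monomial in the $c_1(\cL_a)$, so they vanish after localization.

Suppose now that $\sU$ is quasi-compact. For each irreducible closed $Y\subseteq|\sU|$, choose $\cL_Y\in\Sigma$ neutral at $y_Y$, and a nonempty open $Y^\circ\subseteq Y$ on which it is trivial. Proposition~\ref{prop:strat} gives a stratification $P$, which is finite. At every point of $\sU$, one of the finitely many $\cL_Y$, $Y\in P$, is neutral. So the first case applies.
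\end{proof}

\begin{rem}
In the quasi-compact case the hypothesis was used only at the points $y_Y$. By Remark~\ref{rem:closed}, for $1$-Artin stacks with separated diagonal it is enough to impose it at $\bar k$-points. Thus Corollary~\ref{cor:E} contains Theorem~\ref{thm:old} with the conventions of \cite{AKLPR}.
\end{rem}

\section{Optimality}\label{sec:opt}

\subsection{Proof of Theorem~\ref{thm:B}(i)}

Suppose that $e=\ord_\xi f\le\dim\sU^\xi$, and let $m=\deg f$. Neither side changes when $\xi$ is rescaled. So we may assume that $\xi$ is zero or a primitive element of $\Z^r$. Write the Taylor expansion as
\[
  f(\xi+v)=\sum_{l=e}^mf_l(v),
\]
with $f_l$ homogeneous of degree $l$ and $f_e\ne0$. Choose $v\in\Z^r$ with $f_e(v)\ne0$.

If $\xi\ne0$, put
\[
  \sU'=\bP^e\times B\Gm,\qquad\cL'_a=\cO(v_a)\boxtimes\cO(\xi_a).
\]
Then $\CH_*(\sU')$ is free over $\Q[h,s]/(h^{e+1})$ on the fundamental class, where $h$ and $s$ are the two tautological Chern classes. We have
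\[
  f(\cL')=f(s\xi+hv)=f_e(v)\,h^es^{m-e}\ne0.
\]
If $\xi=0$, then $e=m$. We put $\sU'=\bP^e$ and $\cL'_a=\cO(v_a)$, and again $f(\cL')=f_e(v)h^e\ne0$.

In both cases $\sU'=[U'/T]$, where $U'$ is a $T/H$-torsor over $\bP^e$ and $H$ is the subtorus spanned by $\xi$. So $U'$ is a smooth connected variety. Let $X'$ be any smooth $T$-variety containing $U'$ as a dense invariant open, for example $U'$ itself, and let $Z'=X'\smallsetminus U'$. The class $f\cap[X']$ is nonzero on $U'$, so it does not come from $Z'$.

Every point of $\sU'$ has $\ft_x=\Q\xi$. Thus $\dim(\sU')^\zeta$ equals $e$ for $\zeta\in\Q\xi$, and $-1$ otherwise. For $\zeta\in\Q\xi$ we have $\sU^\zeta\supseteq\sU^\xi$. Hence $\dim(\sU')^\zeta\le\dim\sU^\zeta$ for all $\zeta$. Taking the disjoint union of $([X'/T],[Z'/T])$ with $(\sX,\sZ)$ turns these inequalities into equalities. \qed

\subsection{Proof of Theorem~\ref{thm:B}(ii)}

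Put $d=\dim|\sU|$ and $m=\deg f$. It suffices to show that $f$ vanishes on $\ft_x$ for all $x\in|\sU|$. Choose an adapted stratification $P$; it is finite. For $x\in\sU_Y$ we have $\ft_x\subseteq\ft_{y_Y}$. So if the claim fails, there is a maximal $Y\in P$ such that $f$ does not vanish on $\ft_{y_Y}$.

Let $\sY$ be the smooth locus of $\sU_Y$, which is dense as $k$ is perfect. Let $\sW$ be the union of $\sY$ and the strata $\sU_{Y'}$ with $Y'\supsetneq Y$. Then $\sW$ is open in $\sU$, and $\sY$ is closed in $\sW$. By maximality of $Y$ and Theorem~\ref{thm:A}, $f^{d+1}$ is a denominator for $\sY\hookrightarrow\sW$.

The closure $\sV$ of $\sY$ in $\sX$ has a fundamental class in $\CH_*(\sV)$. Indeed, in top dimension the Borel--Moore complex of $\sV$ is the limit of the top-dimensional Bloch cycle complexes of its smooth charts \cite[\S2.1, Ex.~2.10]{KhanVirtual}. These have homology only in degree zero, with basis the irreducible components, and the sums of the components are compatible.

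By hypothesis the image of $f(\cL)\cap[\sV]$ in $\CH_*(\sX)$ comes from $\sZ$, so it restricts to zero on $\sW$. Thus $f(\cL)\cap[\sY]$ lies in the kernel of $\CH_*(\sY)\to\CH_*(\sW)$, and it is killed by $f^{d+1}$. By Poincar\'e duality on $\sY$,
\begin{equation}\label{eq:nil}
  f(\cL)^{d+2}=0\quad\text{in }\CH^*(\sY).
\end{equation}

Let $G$ be the reduced identity component of the stabilizer of $y_Y$, over an algebraically closed field $\kappa$. Its image in $T_\kappa$ is the subtorus with rational cocharacter space $\ft_{y_Y}$. By Rosenlicht's decomposition \cite{Rosenlicht}, $G$ is generated by a smooth connected affine subgroup and a subgroup with no nonconstant regular functions. The latter maps trivially to $T_\kappa$, so a maximal torus of the former has the same image as $G$. Hence there is a cocharacter $\Gm\to G$ whose image $\xi\in\Z^r$ satisfies $f(\xi)\ne0$.

For each $n$ we obtain a morphism $\bP^n_\kappa\to B\mathbf{G}_{m,\kappa}\to\sY$ pulling $\cL_a$ back to $\cO(\xi_a)$. By spreading out and specializing, there is such a morphism $\bP^n_{k'}\to\sY$ with $k'$ finite over $k$. It pulls $f(\cL)^{d+2}$ back to $f(\xi)^{d+2}h^{m(d+2)}$. This is nonzero for $n\ge m(d+2)$, contradicting \eqref{eq:nil}. \qed

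\section{Torus concentration}\label{sec:torus}

Let $T=\Gm^r$ act on a scheme $X$ of finite type over $k$. We take $\sX=[X/T]$ and $\sZ=[X^T/T]$, with $\cL_1,\dots,\cL_r$ given by the coordinate characters. Up to a shift of degrees, $\CH_*(\sX)$ is the rational equivariant Chow group $\CH^T_*(X)$; see \cite[\S2.2]{AKLPR}.

\subsection{Fixed loci}

\begin{proof}[Proof of Corollary~\ref{cor:C}(i)]
We have $\sU^\xi=|[U^\xi/T]|$. A chain in this space gives a chain of $T$-invariant irreducible closed subsets of $U^\xi$. The smallest of them has dimension at least one, because $U$ has no fixed points. So $\dim\sU^\xi<\dim U^\xi$ whenever $U^\xi$ is nonempty, and \eqref{eq:star} holds.
\end{proof}

\subsection{Example: proper schemes}

For proper $X$, the conditions imposed by subtori of codimension one imply all the others. This rests on a variant of an inequality of Brion \cite{BrionSmooth} for attractive fixed points, whose argument we adapt.

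\begin{lem}\label{lem:brion}
Let $k$ be algebraically closed, and let $Y$ be an integral proper $k$-scheme with a nontrivial $T$-action. Then
\[
  \dim Y\le\sum_H\dim(Y^H\smallsetminus Y^T),
\]
where $H$ runs over the subtori of codimension one with $Y^H\smallsetminus Y^T\ne\varnothing$.
\end{lem}

\begin{proof}
Neither side changes under normalization, so assume that $Y$ is normal. By Sumihiro's theorem \cite{Sumihiro}, $Y$ is covered by finitely many invariant affine opens. Choose finitely many eigenvectors generating their coordinate rings. Choose a cocharacter $\lambda$ that pairs nontrivially with all the nonzero weights that occur.

By properness, the $\lambda$-orbit of the generic point has a limit at $0$, lying in one of the charts $\Spec(B)$. So $\lambda$ induces a nonnegative grading of $B$. By the choice of $\lambda$ we have $B_0=B^T$, and $B\ne B_0$ since the action is nontrivial. Let $F$ be the fraction field of $B_0$, of transcendence degree $\delta$ over $k$. Then $C=\Spec(B\otimes_{B_0}F)$ is a cone over $F$ of dimension $\dim Y-\delta\ge1$, whose only $T$-fixed point is the vertex.

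For each subtorus $H$ of codimension one, put $n_H=\dim C^H$. Only finitely many $n_H$ are nonzero. The weights of $\cO(C^H)$ are multiples of $\chi_H$, so its $\lambda$-homogeneous elements are $T$-eigenvectors. Choose a homogeneous system of parameters of $\cO(C^H)$, and lift it to $n_H$ eigenvectors in $\cO(C)$. Let $C'\subseteq C$ be the common zero locus of all these functions, for all $H$. It is $T$-invariant and meets each $C^H$ only in the vertex.

If $C'$ had positive dimension, then $\mathrm{Proj}\,\cO(C')$ would have a $T$-fixed geometric point by Borel's fixed point theorem. This would give a one-dimensional $T$-orbit in $C'_{\bar F}$. Such an orbit is fixed pointwise by some $H$, which is a contradiction. So $\dim C'=0$, and Krull's height theorem gives
\[
  1\le\dim Y-\delta\le\sum_Hn_H.
\]
Whenever $n_H>0$ we have $\dim(Y^H\smallsetminus Y^T)\ge\delta+n_H$. There is at least one such $H$, and summing over them proves the lemma.
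\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}(ii)]
The product defining $f$ is finite, since only finitely many subgroups of $T$ occur as stabilizers. We check the inequalities in (i), for which we may assume $k$ algebraically closed.

Suppose that $U^\xi\ne\varnothing$. Let $Y\subseteq X$ be the closure of an irreducible component of $U^\xi$ of maximal dimension. The subtorus spanned by $\xi$ acts trivially on $Y$. If $Y^H\smallsetminus Y^T$ is nonempty, this subtorus and $H$ cannot generate $T$, so $\chi_H(\xi)=0$. By Lemma~\ref{lem:brion},
\[
  \dim U^\xi=\dim Y\le\sum_{\chi_H(\xi)=0,\ U^H\ne\varnothing}\dim U^H=\ord_\xi f.\qedhere
\]
\end{proof}

\end{document}
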